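\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newcommand{\ecore}{\varepsilon_{\rm core}}
\newcommand{\fcap}{f_{\rm cap}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\title{Dark-Matter-Sourced Potentials in Earth's Inner Core: A Virial Ceiling on the Potential and on Its Oscillation Signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dark matter captured by the Earth has been proposed as the source of an anomalous neutrino potential in the inner core, of fractional size $\ecore=0.05$--$0.15$. Existing treatments prescribe the dark-matter profile, so the potential grows without limit with the dark-matter coupling. But the vector field that acts on neutrinos also pushes the dark matter apart. From the many-body virial theorem we prove that a gravitationally bound, weakly correlated cloud of mass $M_\chi$ obeys $\int V^2d^3x\le\frac23G_\nu M_\chi\langle v_c^2\rangle$, where $G_\nu=g_\nu^2/m_\phi^2$ and $v_c$ is the circular velocity in the Earth's field. The bound contains neither the mass nor the coupling of the dark-matter particle, assumes no profile, and holds for every mediator range. An explicit equilibrium shows that the constant $\frac23$ is optimal. We then bound all survival and appearance shifts, and the statistical significance at any detector, with arbitrary energy and angular smearing. For a mediator coupled to $\nu_e$ and capture by spin-independent nuclear scattering, kaon decay and direct detection give $\ecore\le0.0035$ for a cloud confined to the inner core and $\ecore\le0.012$ for any cloud, at dark-matter masses of 40 GeV and above. This closes the light-mediator window left open previously. We also show that Yukawa self-scattering, recently proposed as a route to geometric capture, depletes the cloud throughout the proposed mass range.
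\end{abstract}

\section{Introduction}
Coherent forward scattering gives neutrinos in matter a flavor-dependent potential \cite{Wolfenstein,MS}. Upward-going atmospheric neutrinos accumulate its effect across the whole Earth, and so they test any new potential hidden in the deep interior. Potentials sourced by ordinary matter through a light mediator have been computed \cite{SmirnovXu} and confronted with IceCube DeepCore data \cite{Cardenas}. A potential sourced by captured asymmetric dark matter was studied for the Sun by Capozzi, Shoemaker and Vecchi \cite{Capozzi}, who used a Gaussian thermal cloud.

Koranga and Nautiyal \cite{KN1} considered the terrestrial case. They raised the electron potential by a constant fraction $\ecore$ inside the inner core and found survival shifts as large as $0.13$ for $\ecore=0.15$. They also derived a condition on $\kappa=g_\nu g_\chi/m_\phi^2$, where $g_\nu$ and $g_\chi$ are the couplings of a vector mediator of mass $m_\phi$. For realistic capture the condition can be met if $m_\phi\lesssim10$ eV, and the viability of that window was left open. A second paper \cite{KN2} replaced the step by a Gaussian, adopted an $L_\mu-L_\tau$ mediator and included detector response. Its forecasts assume geometric capture, which it attributes to self-scattering.

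In all three dark-matter studies the cloud does not respond to the field it creates. We ask how large the potential and its signal can be when it does.

\textbf{Self-repulsion of the captured cloud.} Like charges repel, and only the Earth's gravity holds the cloud together. The mediator field therefore cannot exert more pressure than the weight of the cloud can balance. Repulsion is known to oppose the collapse of dark matter in neutron stars \cite{Bell,Bramante}. To our knowledge it has not been turned into a bound on a neutrino potential.

Section~\ref{sec:cloud} proves such a bound and shows that it is sharp. Section~\ref{sec:quant} converts it into limits on $\ecore$, on oscillation probabilities and on statistical significance. Section~\ref{sec:inputs} bounds the two quantities that remain, the captured mass and $g_\nu/m_\phi$. Section~\ref{sec:impl} gives the consequences and their scope. We set $\hbar=c=k_B=1$ and round numerical results to two figures.

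\section{Anomalous matter potential from a self-repelling cloud}\label{sec:cloud}
\subsection{Standard potential and dark-matter contribution}
We keep the four-shell Earth of Ref.~\cite{KN1}, with $R_\oplus=6371$ km. Its inner core has radius $R_c=1221$ km, density $\rho_c=13$ g\,cm$^{-3}$, volume $\mathcal V_c=9.92\times10^{38}$ eV$^{-3}$ and standard potential $A_c=4.96\times10^{-13}$ eV. Neutrinos (upper sign) and antineutrinos (lower sign) evolve with
\begin{equation}
H_f=H_0(\bx)\pm V(\bx)\,Q .
\label{eq:Hf}
\end{equation}
Here $H_0$ contains the vacuum and standard matter terms, and $Q$ is a Hermitian flavor matrix. We write $\Delta_Q$ for the difference between its largest and smallest eigenvalues. Reference~\cite{KN1} has $Q={\rm diag}(1,0,0)$ and $\Delta_Q=1$, while $L_\mu-L_\tau$ has $\Delta_Q=2$.

A cloud of $N$ particles of mass $m_\chi$ and mean number density $n(\bx)$ produces
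\begin{equation}
V(\bx)=g_\nu g_\chi\int d^3y\;n(\by)\,\frac{e^{-m_\phi|\bx-\by|}}{4\pi|\bx-\by|}.
\label{eq:V}
\end{equation}
We take $g_\nu g_\chi>0$ and absorb any sign into $Q$. For a short range, Eq.~(\ref{eq:V}) reduces to the contact form $V=\kappa n$. For a general profile we define
\begin{equation}
\ecore^2=\frac{1}{A_c^2\mathcal V_c}\int_{r<R_c}V^2\,d^3x ,\qquad G_\nu=\frac{g_\nu^2}{m_\phi^2}.
\label{eq:eps}
\end{equation}
For a step profile this is the $\ecore$ of Ref.~\cite{KN1}.

The same mediator acts between the dark-matter particles, whose Hamiltonian is
\begin{equation}
H_\chi=\sum_i\left[\frac{p_i^2}{2m_\chi}+m_\chi\Phi(r_i)\right]+\sum_{i<j}U(r_{ij}),\qquad
U(r)=\alpha_\chi\frac{e^{-m_\phi r}}{r},\quad \alpha_\chi=\frac{g_\chi^2}{4\pi}.
\label{eq:Hchi}
\end{equation}
Here $\Phi$ is the Earth's gravitational potential; the self-gravity of the cloud is neglected. Let $K$ be the mean total kinetic energy, $M_\chi=Nm_\chi$ and $v_c^2=r\Phi'(r)$, and define
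\begin{equation}
W=m_\chi\int n\,v_c^2\,d^3x=M_\chi\langle v_c^2\rangle,\qquad n_*=\frac1N\int n^2\,d^3x .
\end{equation}

\subsection{Virial ceiling on the potential}\label{sec:virial}
\textbf{Result 1.} Every bound stationary state of Eq.~(\ref{eq:Hchi}), classical or quantum, with finite $K$, $W$ and $n_*$ satisfies
\begin{equation}
\frac{1}{2g_\nu^2}\int\left(|\nabla V|^2+3m_\phi^2V^2\right)d^3x\;\le\;W-2K+3e^{-1/2}\alpha_\chi N n_*^{1/3}.
\label{eq:master}
\end{equation}
We call the cloud \emph{weakly correlated} if
\begin{equation}
3e^{-1/2}\alpha_\chi n_*^{1/3}\le 2K/N .
\label{eq:weak}
\end{equation}
Such a cloud obeys
\begin{equation}
\boxed{\;\int V^2\,d^3x\;\le\;\frac23\,G_\nu\,M_\chi\langle v_c^2\rangle\;}
\label{eq:ceiling}
\end{equation}
for all $m_\chi$, $g_\chi$ and $m_\phi>0$. No symmetry or profile is assumed.

\textbf{Virial identity.} In a stationary state the mean of $\sum_i(\bx_i\cdot\mathbf p_i+\mathbf p_i\cdot\bx_i)$ is constant. Setting its time derivative to zero gives
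\begin{equation}
2K+S=W,\qquad S=\Big\langle\sum_{i<j}B(r_{ij})\Big\rangle,\qquad
B(r)=-rU'(r)=\alpha_\chi(1+m_\phi r)\frac{e^{-m_\phi r}}{r}.
\label{eq:virial}
\end{equation}

\textbf{Mean-field part.} The uncorrelated value of $S$ is $D=\frac12\iint n(\bx)B(|\bx-\by|)n(\by)$. Since $B=U-m_\phi\,\partial U/\partial m_\phi$, the Fourier transforms of $B$ and $V$ are
\begin{equation}
\tilde B(k)=g_\chi^2\,\frac{k^2+3m_\phi^2}{(k^2+m_\phi^2)^2},\qquad
\tilde V(\bk)=\frac{g_\nu g_\chi\,\tilde n(\bk)}{k^2+m_\phi^2}.
\end{equation}
Thus $\tilde B|\tilde n|^2=(k^2+3m_\phi^2)|\tilde V|^2/g_\nu^2$. By Parseval's theorem, $D$ equals the left side of Eq.~(\ref{eq:master}). This is the step at which $g_\chi$ drops out.

\textbf{Correlations.} Particles that avoid one another can have $S<D$, so we must bound $D-S$. We use Onsager's positivity argument \cite{Onsager} to obtain an estimate of the Lieb--Oxford type \cite{LO}. Apply $1-m_\phi\partial/\partial m_\phi$ to the identity
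$e^{-m_\phi r}/r=(2/\sqrt\pi)\int_0^\infty e^{-t^2r^2-m_\phi^2/4t^2}dt$. This gives
\begin{equation}
B(r)=\frac{2\alpha_\chi}{\sqrt\pi}\int_0^\infty(1+2z)e^{-z}\,e^{-t^2r^2}\,dt,\qquad z=\frac{m_\phi^2}{4t^2},
\end{equation}
with $0\le(1+2z)e^{-z}\le2e^{-1/2}$.

Let $S_t$ and $D_t$ denote $S$ and $D$ with $B$ replaced by $e^{-t^2r^2}$. This kernel is positive definite. Its quadratic form on $\sum_i\delta(\bx-\bx_i)-n(\bx)$ is therefore nonnegative, and averaging gives $2S_t+N-2D_t\ge0$. Also $S_t\ge0$, and $2n(\bx)n(\by)\le n(\bx)^2+n(\by)^2$ gives $D_t\le\frac12\pi^{3/2}t^{-3}Nn_*$. Together,
\begin{equation}
D_t-S_t\le\frac N2\min\left\{1,\frac{t_*^3}{t^3}\right\},\qquad t_*=\sqrt\pi\,n_*^{1/3}.
\end{equation}
The right side integrates over $t$ to $\frac34Nt_*$, so
\begin{equation}
D-S\le\frac{2\alpha_\chi}{\sqrt\pi}\cdot2e^{-1/2}\cdot\frac34Nt_*=3e^{-1/2}\alpha_\chi Nn_*^{1/3}.
\end{equation}
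Only the joint distribution of positions was used, so quantum statistics are included. Inserting $S=W-2K$ proves Eq.~(\ref{eq:master}). Using Eq.~(\ref{eq:weak}) and dropping the gradient term proves Eq.~(\ref{eq:ceiling}).

\textbf{The correlation condition is mild.} A classical cloud at the core temperature $T\approx0.49$ eV has $2K/N=3T$, and Eq.~(\ref{eq:weak}) reads $\alpha_\chi n_*^{1/3}\le0.8$ eV. In the notation of Section~\ref{sec:eps}, a cloud filling the inner core uniformly has $n_*^{1/3}=5.3\,{\rm eV}\,(\fcap\times10\,{\rm GeV}/m_\chi)^{1/3}$. For $\fcap=10^{-12}$, $m_\chi=10$ GeV and $\alpha_\chi=1$, the density could be $10^9$ times larger without violating the condition.

\subsection{An equilibrium that reaches the ceiling}\label{sec:exact}
In the inner core $\Phi={\rm const}+\omega^2r^2/2$, with $\omega^2=4\pi G_N\rho_c/3$. Consider the cold mean-field limit, in which thermal motion and correlations are negligible. Force balance then requires $(g_\chi/g_\nu)V+m_\chi\omega^2r^2/2$ to be constant wherever $n>0$. For a cloud of radius $r_0\le R_c$, set $V_*=g_\nu m_\chi\omega^2/g_\chi$. The solution is
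\begin{equation}
V(r)=V_*\times
\begin{cases}
\dfrac{r_0^2-r^2}{2}+\dfrac{r_0^2}{1+m_\phi r_0}, & r\le r_0,\\[10pt]
\dfrac{r_0^3}{1+m_\phi r_0}\,\dfrac{e^{-m_\phi(r-r_0)}}{r}, & r>r_0 .
\end{cases}
\label{eq:exact}
\end{equation}
Both $V$ and $V'$ are continuous at $r_0$. The density follows from $g_\nu g_\chi n=(m_\phi^2-\nabla^2)V$. It equals $(3V_*+m_\phi^2V)/g_\nu g_\chi>0$ inside the cloud and vanishes outside. The particle number fixes $r_0$.

For $m_\phi r_0\gg1$, Eq.~(\ref{eq:exact}) becomes the Thomas--Fermi parabola familiar from trapped gases \cite{Dalfovo}:
\begin{equation}
V=V_0\left(1-\frac{r^2}{r_0^2}\right),\qquad V_0=\frac{g_\nu}{g_\chi}\,\frac{m_\chi\omega^2r_0^2}{2}.
\label{eq:parabola}
\end{equation}
With $n=V/\kappa$, direct integration gives
\begin{equation}
\int V^2d^3x=\frac{32\pi}{105}V_0^2r_0^3,\qquad
W=\frac37M_\chi\omega^2r_0^2=\frac{16\pi}{35}\frac{V_0^2r_0^3}{G_\nu}.
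\label{eq:sat}
\end{equation}
Equation~(\ref{eq:ceiling}) is an equality here, so its constant cannot be lowered. For $r_0=R_c$ the cold limit requires $m_\chi\gg2T/\omega^2R_c^2\approx16$ GeV.

This solution also shows why the linear estimate $V\propto g_\chi$ fails. At fixed $N$ it has $r_0\propto g_\chi^{2/5}$ and $V_0\propto g_\chi^{-1/5}$. Once repulsion dominates, a larger coupling inflates the cloud and lowers the central potential.

\section{Quantitative analysis}\label{sec:quant}
\subsection{Largest allowed $\ecore$}\label{sec:eps}
As in Refs.~\cite{KN1,KN2}, we measure the captured mass against the geometric value. For halo density $\rho_h=0.3$ GeV\,cm$^{-3}$, speed $\bar v=270$ km\,s$^{-1}$ and age $t_\oplus=4.5$ Gyr,
\begin{equation}
M_\chi=\fcap M_{\rm geo},\qquad M_{\rm geo}=\rho_h\bar v\,\pi R_\oplus^2t_\oplus=1.47\times10^{51}\ {\rm eV}=2.6\times10^{15}\ {\rm kg}.
\end{equation}
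This agrees with the particle number of Ref.~\cite{KN1}; the mass in kilograms quoted there is too large by $10^3$.

Inside the inner core, $v_c^2\le\omega^2R_c^2=6.03\times10^{-11}$. In the four-shell Earth $v_c^2$ is largest at the surface, where it equals $6.96\times10^{-10}$. With $G_F=1.166\times10^{-23}$ eV$^{-2}$, Eqs.~(\ref{eq:eps}) and (\ref{eq:ceiling}) give
\begin{equation}
\ecore\le\left(\fcap\frac{G_\nu}{G_F}\right)^{1/2}\times
\begin{cases}
53, & \text{cloud confined to } r<R_c,\\
180, & \text{any bound cloud}.
\end{cases}
\label{eq:epsmax}
\end{equation}
Reaching $\ecore=0.05$ thus requires $\fcap G_\nu/G_F\ge8.9\times10^{-7}$ or $7.7\times10^{-8}$, respectively. By Eq.~(\ref{eq:sat}), the parabola with $r_0=R_c$ attains $\sqrt{3/7}=0.65$ of the first ceiling.

\subsection{Survival and appearance channels}
From here on $V$ is spherically symmetric, and we neglect the short path through the atmosphere. For each arrival direction define
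\begin{equation}
\varphi(\Omega)=\Delta_Q\int_{\rm chord}V\,ds .
\end{equation}
Let $P_{\alpha\beta}$ and $P^0_{\alpha\beta}$ be the probabilities with and without $V$.

\textbf{Result 2.} For every energy, ordering, set of mixing parameters and standard density profile, and for both neutrinos and antineutrinos,
\begin{equation}
|P_{\alpha\beta}-P^0_{\alpha\beta}|\le\frac\varphi2,\qquad
\sum_\beta\Big(\sqrt{P_{\alpha\beta}}-\sqrt{P^0_{\alpha\beta}}\Big)^2\le\frac{\varphi^2}{4}.
\label{eq:prob}
\end{equation}
If the cloud is weakly correlated and $V$ vanishes in the Earth for $r>r_0$, then
\begin{equation}
\int\varphi^2\,d\Omega\le\frac43\,\Delta_Q^2\,G_\nu M_\chi\langle v_c^2\rangle\,\frac{r_0}{R_\oplus^2}.
\label{eq:phi}
\end{equation}
The choice $r_0=R_\oplus$ is always allowed. For a cloud confined to the inner core, $r_0=R_c$ applies in the contact limit.

\textbf{Flavor evolution.} Equation~(\ref{eq:prob}) is a standard speed-limit estimate \cite{MT}; related information bounds for oscillations appear in Refs.~\cite{Frugiuele,Huang}. Shifting $Q$ by a multiple of the identity changes only an overall phase, so we may take $\|Q\|=\Delta_Q/2$. Let $\psi$ and $\psi_0$ evolve from $\nu_\alpha$ with and without $V$, and let $\mathcal U$ be the unitary propagator of $H_f$. Then
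\begin{equation}
\psi(L)-\psi_0(L)=\mp i\int_0^L\mathcal U(L,s)\,V(s)\,Q\,\psi_0(s)\,ds ,
\end{equation}
so $\|\psi-\psi_0\|\le\varphi/2$. The first inequality follows from
$|P-P^0|\le(1-|\langle\psi_0|\psi\rangle|^2)^{1/2}\le\|\psi-\psi_0\|$. The second follows by comparing the moduli of the flavor components.

\textbf{Sum over directions.} A chord at nadir angle $\theta_z$ has impact parameter $b=R_\oplus\sin\theta_z$ and length $L=2R_\oplus\cos\theta_z$. Hence $L\,d\Omega=2\,d^2b/R_\oplus$. Its length inside $r_0$ is $2(r_0^2-b^2)^{1/2}\le(r_0/R_\oplus)L$. The Cauchy--Schwarz inequality then gives
\begin{equation}
\int\varphi^2d\Omega\le\Delta_Q^2\,\frac{r_0}{R_\oplus}\int d\Omega\,L\int V^2ds
=\Delta_Q^2\,\frac{2r_0}{R_\oplus^2}\int_{r<R_\oplus}V^2d^3x .
\end{equation}
The last step uses spherical symmetry to replace the chords by parallel lines. Inserting Eq.~(\ref{eq:ceiling}) proves Eq.~(\ref{eq:phi}).

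Little is lost in this step. The parabola has $\int\varphi^2d^2b=(4\pi/9)\Delta_Q^2V_0^2r_0^4$, and $d\Omega\ge d^2b/R_\oplus^2$. It therefore attains at least $35/48$ of the right side of Eq.~(\ref{eq:phi}).

\subsection{Effect of energy and angular smearing}
The expected count in any reconstructed bin $j$ has the form
\begin{equation}
\mu_j=b_j+\sum_{\nu,\bar\nu}\sum_{\alpha,\beta}\int dE\,d\Omega\;J_\alpha\,P_{\alpha\beta}\,R_{j\beta}.
\end{equation}
Here $b_j\ge0$ is a background and $J_\alpha(E,\Omega)$ is the flux. The response $R_{j\beta}(E,\Omega)\ge0$ includes exposure, cross section, efficiency, smearing and misidentification. Let $\mu_j^0$ be the count without $V$, and define
\begin{equation}
\mathcal N=\sup_\Omega\sum_{\nu,\bar\nu}\sum_\alpha\int dE\,J_\alpha\max_\beta\sum_jR_{j\beta},\qquad
q=4\sum_j\Big(\sqrt{\mu_j}-\sqrt{\mu_j^0}\Big)^2 .
\end{equation}
Thus $\mathcal N$ is the largest number of events per steradian if every neutrino arrived in the best-detected flavor. For small signals $q$ reduces to the usual statistical $\Delta\chi^2$.

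\textbf{Result 3.} For every response, under the conditions of Result 2,
\begin{equation}
q\le\mathcal N\int\varphi^2d\Omega\le\Delta_Q^2\,\mathcal N\,\fcap\frac{G_\nu}{G_F}\times
\begin{cases}
8.2\times10^{3}, & \text{confined cloud, contact limit},\\
4.9\times10^{5}, & \text{any bound cloud}.
\end{cases}
\label{eq:q}
\end{equation}
No test can give a $3\sigma$ discovery with probability $\frac12$ or more unless $q\ge2.48$.

\textbf{Derivation.} The quantity $\sqrt{\mu_j}$ is a weighted $L^2$ norm of the functions $\sqrt{P_{\alpha\beta}}$, with one extra fixed component $\sqrt{b_j}$. The reverse triangle inequality gives
\begin{equation}
\Big(\sqrt{\mu_j}-\sqrt{\mu_j^0}\Big)^2\le\sum_{\nu,\bar\nu}\sum_{\alpha,\beta}\int dE\,d\Omega\,J_\alpha R_{j\beta}\Big(\sqrt{P_{\alpha\beta}}-\sqrt{P^0_{\alpha\beta}}\Big)^2 .
\end{equation}
Summing over $j$ and using Eqs.~(\ref{eq:prob}) and (\ref{eq:phi}) gives Eq.~(\ref{eq:q}).

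For independent Poisson bins, the overlap of the two distributions of outcomes is $\sum\sqrt{p\,p^0}=e^{-q/8}$. By Cauchy--Schwarz, grouping outcomes into ``accept'' and ``reject'' cannot lower this overlap. A test with false-alarm probability $a$ and power $d$ therefore obeys
\begin{equation}
e^{-q/8}\le\sqrt{ad}+\sqrt{(1-a)(1-d)} .
\end{equation}
For $a\le1.35\times10^{-3}$ and $d\ge\frac12$ the right side is below $0.733$, which gives $q\ge2.48$. Nuisance parameters cannot help, because a valid test must respect its false-alarm probability at their true values.

\section{How much dark matter, and how strong a coupling?}\label{sec:inputs}
\subsection{Capture on nuclei}
Reference~\cite{KN1} takes $\fcap\sim10^{-14}$ as an illustration. For elastic spin-independent contact scattering with nucleon cross section $\sigma_n$, Appendix~A bounds Gould's capture rate \cite{Gould} for all $m_\chi\ge10$ GeV, including the iron resonance:
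\begin{equation}
\fcap\le1.7\times10^{37}\,\frac{\sigma_n}{{\rm cm}^2}\,\frac{\rm GeV}{m_\chi}.
\label{eq:fcap}
\end{equation}
The LZ limit is $\sigma_n<2.2\times10^{-48}$ cm$^2$ at 40 GeV (90\% C.L.) \cite{LZ}, and its limit on $\sigma_n/m_\chi$ is no weaker at the higher masses reported. Over that range, $\fcap<10^{-12}$.

\subsection{Self-capture}
Reference~\cite{KN2} argues that forward-peaked scattering of halo particles on the cloud gives a capture-to-ejection ratio of order $10^2$, which drives $\fcap$ to one. Earlier studies found that ejection dominates in the Earth's shallow well \cite{Zentner,Fan,GS1}. The following bound holds for the Born cross section used in Ref.~\cite{KN2}, with no assumption on the speeds of the bound particles.

\textbf{Result 4.} Let $\Gamma_+$ and $\Gamma_-$ be the rates of halo--cloud collisions that raise and lower the number of bound particles. For an optically thin, spherically symmetric cloud and the standard halo,
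\begin{equation}
\frac{\Gamma_+}{\Gamma_-}<
\begin{cases}
0.06, & m_\phi\ge5\times10^{-5}\,m_\chi,\\
0.85, & m_\phi\ge2.5\times10^{-6}\,m_\chi .
\end{cases}
\label{eq:self}
\end{equation}
If the bound particles are treated as at rest, the ratio remains below one down to $m_\phi=10^{-27}m_\chi$. For an arbitrary elastic cross section, single collisions can add at most $2.2\times10^{-5}$ to $\fcap$.

The derivation is in Appendix~B. The first line of Eq.~(\ref{eq:self}) covers the whole range of Ref.~\cite{KN2}, namely $m_\phi\ge5$ MeV and $m_\chi\le100$ GeV. Self-scattering there removes more than 16 particles for each one it adds.

\subsection{The neutrino coupling}
A vector coupled to $\nu_e$ but not to electrons is emitted longitudinally in $K\to e\nu\phi$. From the NA62 measurement of $R_K$, Bakhti and Farzan \cite{BF} obtain $g_\nu<0.0067\,(m_\phi/30\,{\rm MeV})$ at 90\% C.L. They plot this limit only above 5 MeV, for cosmological reasons. Their decay rate depends only on $g_\nu/m_\phi$ when $m_\phi\ll m_K$, so the laboratory limit extends to lighter mediators:
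\begin{equation}
G_\nu<0.050\ {\rm GeV^{-2}}=4.3\times10^3\,G_F .
\label{eq:kaon}
\end{equation}
It assumes that the coupling remains pointlike up to the kaon mass.

\section{Implications for dark matter and scope of the results}\label{sec:impl}
Table~\ref{tab:main} combines Eqs.~(\ref{eq:epsmax}), (\ref{eq:prob}), (\ref{eq:q}) and (\ref{eq:kaon}) for the electron-sector potential of Ref.~\cite{KN1}.

\begin{table}[h]
\centering
\caption{Ceilings for $Q={\rm diag}(1,0,0)$ and $G_\nu=4.3\times10^3G_F$. The last two columns refer to a confined cloud in the contact limit and to the cone $\Omega_c=0.117$ sr that crosses the inner core. They give the root-mean-square shift of any probability over that cone, and the smallest event number $\mathcal N\Omega_c$ compatible with a median $3\sigma$ discovery.}
\label{tab:main}
\begin{tabular}{lcccc}
\toprule
$\fcap$ & $\ecore$ (confined) & $\ecore$ (any cloud) & $\Delta P_{\rm rms}$ & Events needed\\
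\midrule
$10^{-14}$ (Ref.~\cite{KN1}) & $\le3.5\times10^{-4}$ & $\le1.2\times10^{-3}$ & $\le8.7\times10^{-4}$ & $\ge8.2\times10^{5}$\\
$10^{-12}$ (Eq.~\ref{eq:fcap}, LZ) & $\le3.5\times10^{-3}$ & $\le1.2\times10^{-2}$ & $\le8.7\times10^{-3}$ & $\ge8.2\times10^{3}$\\
\bottomrule
\end{tabular}
\end{table}

\textbf{The light-mediator window.} The kaon limit alone does not exclude the scenario. At $\fcap=10^{-14}$ and $m_\chi=10$ GeV, the condition of Ref.~\cite{KN1} is $g_\nu g_\chi\gtrsim2\times10^{-2}(m_\phi/{\rm eV})^2$. This can be met together with Eq.~(\ref{eq:kaon}) and $g_\chi\le1$ whenever $m_\phi\lesssim10^{-8}$ eV. Result 1 removes that freedom. At the same capture fraction, a confined cloud falls short of $\ecore=0.05$ by a factor of at least 140, for every $g_\chi$ and $m_\phi$.

An electron-sector potential is also exactly degenerate with a change in the electron density. Reference~\cite{KN1} puts the resulting floor at $\ecore\approx0.03$, and every $\ecore$ in Table~\ref{tab:main} lies below it.

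\textbf{What would be enough.} For a confined cloud at the kaon limit, $\ecore=0.05$ requires $\fcap\ge2.1\times10^{-10}$. The parabola with $r_0=R_c$ reaches that value at $\fcap\approx5\times10^{-10}$. An example is
\begin{equation}
m_\chi=1\ {\rm TeV},\quad m_\phi=10^{-10}\ {\rm eV},\quad g_\nu=2.2\times10^{-20},\quad g_\chi=1.3\times10^{-5}.
\end{equation}
The minimum captured mass is thus determined to within a factor of $7/3$. The example is an equilibrium only; we do not supply a capture mechanism for it.

\textbf{Other flavor structures.} Results 1--3 hold for any $Q$, but Eq.~(\ref{eq:kaon}) does not. For $L_\mu-L_\tau$ with $\fcap\le10^{-12}$, a confined potential of relative size $0.05$ requires $m_\phi/g_\nu\le0.31$ GeV. Reference~\cite{KN2} takes $g_\nu\le10^{-3}$ and $m_\phi\ge5$ MeV, so $m_\phi/g_\nu\ge5$ GeV. Its forecasts assume $\fcap=1$, which by Result 4 single self-scatterings cannot supply. For lighter $L_\mu-L_\tau$ mediators, the limits on $g_\nu/m_\phi$ depend on cosmological assumptions \cite{Dror}, and we claim no exclusion.

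\textbf{Limitations.} (i) Result 1 assumes charges of one sign, confined by gravity alone. An attractive dark force, binding to rock, or a mediator field sourced by ordinary matter would add terms to $W$. (ii) Equation~(\ref{eq:kaon}) can be evaded if $g_\nu$ arises from mixing with a light sterile state, as in Ref.~\cite{Capozzi}. (iii) Equation~(\ref{eq:fcap}) does not cover other nuclear interactions or a strongly interacting subcomponent. (iv) For $m_\phi<2.5\times10^{-6}m_\chi$ we have shown net depletion only for targets at rest. Thermal motion can enhance long-range self-capture \cite{GS2}, so Table~\ref{tab:main} is conditional on nuclear capture dominating in that regime. Items (ii)--(iv) affect only the inputs $G_\nu$ and $\fcap$; Results 1--3 are unchanged.

\section{Discussion and future directions}
We have replaced a prescribed core potential by the largest one that a bound cloud can sustain. We find that (1) the potential is limited by the product $G_\nu M_\chi$, with an optimal constant and no dependence on the mass or coupling of the dark-matter particle; (2) the same product limits the oscillation signal at any detector, without a localization assumption; and (3) for a pointlike $\nu_e$ coupling and spin-independent nuclear capture, the range $\ecore=0.05$--$0.15$ is excluded at $m_\chi\ge40$ GeV by the LZ and kaon limits.

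The bound can also be read in reverse. If an anomaly is measured and attributed to dark matter, Eq.~(\ref{eq:ceiling}) gives a lower limit on $G_\nu M_\chi$, and hence a target for laboratory searches.

Three extensions seem worthwhile: (i) applying Eq.~(\ref{eq:master}), which holds in any central gravitational field, to the solar cloud of Ref.~\cite{Capozzi}; (ii) adding the profile of Eq.~(\ref{eq:exact}) to detector fits, since the width of a repulsion-supported cloud does not measure $m_\chi$; and (iii) treating self-capture with thermal motion for ultralight mediators.

\section*{Data availability}
No simulation was performed and no data were generated. All numerical results are evaluations of the displayed formulas.

\appendix
\section{Upper bound on nuclear capture}
We use the usual approximations of single scattering, nuclei at rest and a free-space halo \cite{Gould}. The halo distribution $F(\mathbf u)$ is a boosted Maxwellian with $v_0=220$ km\,s$^{-1}$, so
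\begin{equation}
F\le F_0=(\pi v_0^2)^{-3/2},\qquad \int\frac{F}{u}\,d^3u\le\frac{2}{\sqrt\pi\,v_0}.
\end{equation}
The local escape speed obeys $v_e\le v_*=15$ km\,s$^{-1}$, and the cloud's repulsion can only lower it. The local speed of a halo particle is $w=(u^2+v_e^2)^{1/2}$.

For a nucleus of mass $Am_n$, put $x=m_\chi/Am_n$. The fractional energy loss is uniform on $[0,4x/(1+x)^2]$, and capture requires it to exceed $u^2/w^2$. Form factors only reduce the rate. The capture probability $p_A$ therefore satisfies
\begin{equation}
w^2p_A\le v_*^2\left(1-\frac{u^2}{u_A^2}\right)_+,\qquad u_A^2=\frac{4x\,v_*^2}{(x-1)^2},
\end{equation}
where $(\cdot)_+$ is the positive part. The capture rate per nucleus is $(\rho_h/m_\chi)\sigma_A\int d^3u\,Fw^2p_A/u$. The two bounds on $F$ give
\begin{equation}
\int d^3u\,\frac{Fw^2p_A}{u}\le\frac{2v_*^2}{\sqrt\pi\,v_0}\min\left\{1,\frac{2\eta x}{(x-1)^2}\right\},\qquad\eta=\frac{v_*^2}{v_0^2}=4.65\times10^{-3}.
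\end{equation}
The coherent cross section is $\sigma_A=\sigma_nA^4(1+m_n/m_\chi)^2x^2/(1+x)^2$. An element of mass fraction $X_A$ has $X_AM_\oplus x/m_\chi$ nuclei. Summing over elements and dividing by the geometric rate,
\begin{equation}
\fcap\le\frac{\sigma_n}{m_\chi}\frac{M_\oplus}{\pi R_\oplus^2}\left(1+\frac{m_n}{m_\chi}\right)^2\frac{2v_*^2}{\sqrt\pi\,v_0\bar v}\sum_AX_AA^4\,h(x),
\end{equation}
\begin{equation}
h(x)=\frac{x^3}{(1+x)^2}\min\left\{1,\frac{2\eta x}{(x-1)^2}\right\}.
\end{equation}
For $x\le1.11$, $h\le x^3/(1+x)^2<0.31$. For $x\ge1.11$, $h\le2\eta x^4/(x^2-1)^2<0.27$. The bulk Earth, with 32\% iron and 1.8\% nickel \cite{McDonough}, has $\sum_AX_AA^4<4\times10^6$. Also $M_\oplus/\pi R_\oplus^2=2.63\times10^{33}$ GeV\,cm$^{-2}$, and $(1+m_n/m_\chi)^2<1.2$ for $m_\chi\ge10$ GeV. These values give Eq.~(\ref{eq:fcap}). Evaporation and annihilation only lower the retained mass.

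\section{Gain and loss by self-scattering}
For a spherically symmetric cloud, only the direction average $\bar F(u)$ of the halo distribution enters. We require
\begin{equation}
F_+/2\le\bar F(u)\le F_+\qquad\text{for }u\le u_1=15v_* .
\end{equation}
A Maxwellian boosted by $v_E=232$ km\,s$^{-1}$ satisfies this. It has $\bar F(u)/\bar F(0)=e^{-u^2/v_0^2}\sinh\zeta/\zeta$ with $\zeta=2uv_E/v_0^2$, which falls monotonically to $0.69$ at $u_1$.

Measure velocities in units of $v_*$, and set $\lambda=m_\phi/m_\chi v_*$. A collision changes the target velocity from $\bv$ to $\bv+\bk$ and the projectile velocity from $\bw$ to $\bw-\bk$. For the $t$-channel Born cross section, the rate is
\begin{equation}
d\Gamma=C\,\frac{\delta\big(\bk\cdot(\bw-\bv)-k^2\big)}{(k^2+\lambda^2)^2}\,\bar F(u)\,d^3w\,d^3k ,
\end{equation}
with a constant $C$. Put $s=|\bv+\bk|^2-v^2$. A particle is gained if $u^2<s$ and $|\bv+\bk|<v_e$. One is lost if $u^2>s$ and $|\bv+\bk|>v_e$.

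The delta function fixes the component of $\bw$ along $\bk$ to $w_\parallel=v_\parallel+k$. It leaves the measure $(\pi/k)\,du^2$ on $u^2\ge\max\{0,w_\parallel^2-v_e^2\}$.

\textbf{Gain.} A gain requires $k<2$, and the allowed interval of $u^2$ has length at most $s_+\le(2\bk\cdot\bv)_++k^2$. Since $v\le1$, the integral of this over directions of $\bk$ is at most $2\pi(k+2k^2)$. Hence
\begin{equation}
\Gamma_+\le2\pi^2CF_+\int_0^2\frac{k^2+2k^3}{(k^2+\lambda^2)^2}\,dk .
\end{equation}

\textbf{Loss.} Every $k>2$ unbinds the target. In that case $s>0$ and $w_\parallel^2-v_e^2=s+v_\parallel^2-v_e^2<s$, so all of $s<u^2<225$ is available. Its length is at least $225-s$, and $s$ averages to $k^2$ over directions. Hence
\begin{equation}
\Gamma_-\ge2\pi^2CF_+\int_2^{15}\frac{k\,(225-k^2)}{(k^2+\lambda^2)^2}\,dk .
\end{equation}

\textbf{Ratio.} Evaluating the integrals,
\begin{equation}
\frac{\Gamma_+}{\Gamma_-}\le
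\frac{\dfrac{1}{2\lambda}\arctan\dfrac2\lambda+\ln\Big(1+\dfrac4{\lambda^2}\Big)-\dfrac5{4+\lambda^2}}{\tfrac12(X-1-\ln X)},\qquad X=\frac{225+\lambda^2}{4+\lambda^2}.
\end{equation}
The right side decreases with $\lambda$. To see this, multiply both integrands by $(4+\lambda^2)^2$: the first then decreases with $\lambda$ and the second increases. The bound is $1.163/20.19$ at $\lambda=1$ and $21.6/25.6$ at $\lambda=0.05$. It holds at every position and every bound velocity, which proves Eq.~(\ref{eq:self}). For identical unpolarized spin-$\frac12$ particles, exchange interference changes the ratio by at most a factor of two, so the first line of Eq.~(\ref{eq:self}) still implies depletion.

\textbf{Targets at rest.} For $\bv=0$ we have $s=k^2$. A gain requires $k<1$, and every $k>1$ unbinds the target. The two integrals become
\begin{equation}
\int_0^1\frac{2k^3\,dk}{(k^2+\lambda^2)^2}\le\ln(1+\lambda^{-2}),\qquad
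\int_1^{15}\frac{k(225-k^2)\,dk}{(k^2+\lambda^2)^2}>109\quad(\lambda\le0.05).
\end{equation}
Their ratio is below one for $\lambda\ge2\times10^{-23}$, that is, for $m_\phi\ge10^{-27}m_\chi$.

\textbf{Arbitrary cross section.} A gain requires $u^2<s<v_e^2$, so only halo particles with $u<v_*$ can contribute. Restore ordinary units and let $v_s=11.2$ km\,s$^{-1}$ be the surface escape speed. For a cloud inside the Earth, the incoming flux of such particles, including gravitational focusing, is a fraction of the geometric flux no larger than
\begin{equation}
\frac{4\pi F_0}{\bar v}\int_0^{v_*}u\,(u^2+v_s^2)\,du=\frac{\pi F_0}{\bar v}\left(v_*^4+2v_s^2v_*^2\right)<2.2\times10^{-5}.
\end{equation}
This completes the derivation of Result 4.

\end{document}
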